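\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\dist}{\mathrm{dist}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Disjoint noncontractible cycles in graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy

\begin{abstract}
  The facewidth of a graph embedded in a surface is the least number
  of times a noncontractible closed curve meets the graph. Schrijver
  proved in 1993 that on the torus, facewidth $r$ forces
  $\lfloor 3r/4\rfloor$ disjoint noncontractible cycles. We determine
  how this number grows with the genus: on a surface of Euler genus
  $g\ge2$, facewidth $r\ge\log g$ forces $\Omega(rg/\log^2g)$ disjoint
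  noncontractible cycles, and this order of magnitude is best possible
  on orientable surfaces. The bound follows from an Erd\H{o}s--P\'osa
  theorem that holds uniformly on all surfaces but the projective
  plane: if there are no $k$ disjoint noncontractible cycles, then
  $O(k\log\min\{k,g\})$ vertices meet all noncontractible cycles.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a graph\footnote{Graphs are finite and simple, while
  multigraphs may have loops and parallel edges. Disjoint means
  vertex-disjoint. Logarithms are in base 2, and all constants hidden
  in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.} embedded in a
surface $\Sigma$, that is, in a compact connected 2-manifold without
boundary. The faces need not be disks. The \emph{Euler genus} of
$\Sigma$ is $g=2-\chi(\Sigma)$, and the \emph{facewidth} of $G$ is the
least number of times a noncontractible closed curve of $\Sigma$ meets
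$G$. We write $\nu(G)$ for the maximum number of disjoint
noncontractible cycles of $G$, and $\tau(G)$ for the minimum number of
vertices meeting all noncontractible cycles of $G$.

How large must $\nu(G)$ be when $G$ has facewidth $r$? In the
projective plane any two noncontractible cycles intersect, so
$\nu(G)\le1$. For the torus, Schrijver~\cite{S93} showed that the
answer is $\lfloor 3r/4\rfloor$. Brunet, Mohar, and
Richter~\cite{BMR96} found $\lfloor (r-1)/2\rfloor$ disjoint (and
pairwise homotopic) noncontractible cycles on every orientable surface
other than the sphere. This bound does not increase with $g$. In the
other direction, Thomassen~\cite{Tho93} found $g/2$ disjoint
noncontractible cycles in triangulations of orientable surfaces, but
only when $r$ is exponential in $g$. To our knowledge, the order of
magnitude of the answer as a function of both $r$ and $g$ was not
known.

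A related problem is to bound $\tau(G)$ in terms of $\nu(G)$.
Erd\H{o}s and P\'osa~\cite{EP65} proved that in a graph without $k$
disjoint cycles, $O(k\log k)$ vertices meet all cycles, and that this
is tight. Huynh, Joos, and Wollan~\cite{HJW19} obtained a statement of
the same kind for the cycles that are not homologous to zero on an
orientable surface. Their proof goes through a flat wall theorem, and
gives a much larger bound.

We first prove that
\[
  \tau(G)=O\bigl(\nu(G)\,\log(2\min\{\nu(G),g\})\bigr)
\]
on every surface other than the projective plane
(Theorem~\ref{th:ep}). Every graph has an embedding in which no cycle
is contractible, so this contains the theorem of Erd\H{o}s and P\'osa.
We then deduce that if $g\ge2$ and $G$ has facewidth at least $r\ge3$,
then
\[
  \nu(G)=\Omega\bigl(r\,g^{1-2/r}/\log^2g\bigr)
\]
(Theorem~\ref{th:fw}). On orientable surfaces this is optimal, apart
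from the hidden constant and the constant 2 in the exponent $1-2/r$
(Theorem~\ref{th:tight}). In particular, on these surfaces the answer
to the question above is $\Theta(rg/\log^2g)$ whenever $r\ge\log g$. It
also follows that Schrijver's bound holds on all but finitely many
surfaces. The paper ends with some open questions.

\section{Noncontractible cycles and cycle rank}\label{sec:rank}

Background on embedded graphs can be found in~\cite{MoTh}. We use
freely that a contractible simple closed curve in a surface, possibly
with finitely many points removed, bounds a disk~\cite{Eps66}, and that
the edges of a noncontractible closed walk contain a noncontractible
cycle. Sets of edges are added modulo 2, and homology is taken modulo 2
as well. The \emph{rank} of a multigraph is the dimension of its cycle
space. The number of edges of a walk $P$ is denoted by $|P|$.

The first lemma is a weak form of a result of Bollob\'as and
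Szemer\'edi~\cite{BS02}.

\begin{lem}\label{lem:girth}
  A multigraph of rank $\rho\ge1$ with at most $\lambda\rho$ edges has
  a cycle of length at most $4\lambda\log(2\rho)$.
\end{lem}

\begin{proof}
  Call \emph{thread} a maximal path or cycle whose inner vertices have
  degree two. Delete all bridges and isolated vertices. If some thread
  has more than $2\lambda$ edges, delete these edges and start again.
  Fewer than $\rho/2$ threads are deleted, and each of them lowers the
  rank by one, so some component remains at the end. It is either a
  cycle of length at most $2\lambda$, or a subdivision of a multigraph
  of minimum degree at least 3 with fewer than $2\rho$ vertices. Such a
  multigraph has a cycle of length at most $2\log(2\rho)$, and each of
  its edges stands for at most $2\lambda$ edges.
\end{proof}

For an embedded graph $G$, let $\calZ(G)$ be its cycle space, let
$\calC(G)$ be the subspace spanned by the contractible cycles, and set
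$h(G)=\dim\calZ(G)/\calC(G)$. Note that $h$, $\nu$, and $\tau$ are
additive over components. We now show that deleting few vertices makes
$h$ small. The first half of the proof adapts Simonovits'
proof~\cite{Sim67} of the Erd\H{o}s--P\'osa theorem. It uses the fact
that a cubic multigraph without $k\ge2$ disjoint cycles has
$O(k\log k)$ vertices, see~\cite[Section 2.3]{Die}.

\begin{lem}\label{lem:frame}
  Let $G$ be an embedded graph with $\nu=\nu(G)\ge1$. Then there is a
  set $Y\subseteq V(G)$ such that $|Y|$ and $h(G-Y)$ are both
  $O(\nu\log(2\nu))$.
\end{lem}

\begin{proof}
  Let $H$ be a maximal subgraph of $G$ that has all degrees in
  $\{2,3\}$ and no contractible cycle, and let $B$ be the set of its
  vertices of degree 3. Then $|B|=O(\nu\log(2\nu))$. Since $H$ has at
  most $\nu$ components, its rank is at most $|B|/2+\nu$. Set
  $\calW=\calZ(H)+\calC(G)$.

  An \emph{ear} is a path of $G$ with two distinct ends in $H-B$, and
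  with no edge or inner vertex in $H$. By maximality, every ear $P$
  lies on a contractible cycle of $H\cup P$. Hence every cycle that is
  a sum of ears and of edges of $H$ belongs to $\calW$.

  Consider a cycle of $G-B$ that is not in $\calW$. It is
  noncontractible, so it meets $H$ by maximality, and by the previous
  paragraph it does so in a single vertex. Let $Z$ be the set of
  vertices of $H$ arising in this way, and fix such a cycle $C_z$ for
  each $z\in Z$. Suppose that $C_z$ meets $C_{z'}$, where $z\ne z'$.
  Follow $C_{z'}$ from $z'$ until it first hits $C_z$, and then go to
  $z$ along $C_z$ in either direction. We obtain two ears with sum
  $C_z$, a contradiction. Thus $|Z|\le\nu$. Set $Y=B\cup Z$ and
  $G'=G-Y$. Then $\calZ(G')\subseteq\calW$, so $\calZ(G')\cap\calC(G)$
  has codimension at most $|B|/2+\nu$ in $\calZ(G')$.

  It remains to check that $\calC(G')$ has codimension at most $|Y|$ in
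  $\calZ(G')\cap\calC(G)$. An element $X$ of the latter space is the
  boundary of a set $\calF$ of faces of $G$, each of which lies in a
  disk bounded by a cycle of $G$. As $X$ uses no deleted edge, the
  faces of $G$ inside a given face of $G'$ are all in $\calF$ or all
  outside $\calF$. A face of $G'$ containing no vertex of $Y$ is a face
  of $G$. If it is in $\calF$, then its boundary lies in a closed disk,
  and so belongs to $\calC(G')$. Therefore, modulo $\calC(G')$, the set
  $X$ is a sum of boundaries of faces of $G'$ that contain a vertex of
  $Y$. There are at most $|Y|$ such faces.
\end{proof}

The next lemma discards the part of the surface that a connected graph
does not use.

\begin{lem}\label{lem:cap}
  Let $G$ be a connected graph with $\nu(G)\ge1$, embedded in a surface
  $\Sigma$ of Euler genus $g\ge2$. Then $G$ has an embedding in a
  surface $S$ of Euler genus $\gamma$ in which all faces are disks, and
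  there is a set $R$ of points in distinct faces of this embedding,
  such that a cycle of $G$ is contractible in $\Sigma$ if and only if
  it is contractible in $S\setminus R$. Moreover,
  \[
    2\le\gamma+|R|\le\min\{g,\,h(G)+1\}.
  \]
\end{lem}

\begin{proof}
  Let $N$ be the union of a regular neighborhood of $G$ and of all
  faces of $G$ that are disks. Obtain $S$ by gluing a disk to each
  boundary circle of $N$, and put one point of each new disk in $R$.
  Since $G$ is connected, all faces inside a disk bounded by a cycle of
  $G$ are disks. So a cycle bounds a disk in $\Sigma$ if and only if it
  bounds a disk in $N$, and the same is true with $S\setminus R$ in
  place of $\Sigma$.

  No component of $\Sigma\setminus N$ is a disk, so
  $\chi(\Sigma)\le\chi(N)=2-\gamma-|R|$, that is, $\gamma+|R|\le g$. If
  $G$ has $f$ faces in $S$, then $\calZ(G)$ has dimension $\gamma+f-1$,
  while $\calC(G)$ lies in the span of $f-|R|$ face boundaries. Thus
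  $h(G)\ge\gamma+|R|-1$. Finally, if $\gamma+|R|\le1$, then either
  $S\setminus R$ is simply connected, or $\Sigma=S$ is the projective
  plane. Both cases are excluded.
\end{proof}

\section{Shortest cut graphs}\label{sec:cut}

Until Lemma~\ref{lem:add} we fix $G$, $S$, $\gamma$, and $R$ as in
Lemma~\ref{lem:cap}, and we set $w=\gamma+|R|$. A closed curve is
\emph{essential} if it avoids $R$ and is noncontractible in
$S\setminus R$. We will cut $S$ into a disk along a graph that is as
short as possible, and show that the long paths of this graph are
crossed by many disjoint essential cycles.

Add a new vertex inside each face of $G$, using the point of $R$ if the
face has one, and join it to all corners of the face. This gives a
loopless multigraph $T$ that triangulates $S$. Among the connected
subgraphs of $T$ that contain $R$ and whose cycles generate $H_1(S)$,
let $K$ be one with the fewest edges. No nonzero element of the cycle
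space of $K$ is null-homologous, since any of its edges could be
deleted. So $K$ has rank $\gamma$ and a single face, which is a disk by
Euler's formula. This disk avoids $R$, so every essential cycle of $G$
meets $K$, and
\begin{equation}\label{eq:tau}
  \tau(G)\le|V(K)|\le|E(K)|+1.
\end{equation}

A \emph{node} is a vertex of $K$ that is in $R$ or has degree at least
3 in $K$. All leaves of $K$ are in $R$, by minimality. Since $w\ge2$,
the graph $K$ has at least one edge and at least one node. The nodes
divide $K$ into paths and cycles, which we call \emph{branches}.
Counting degrees shows that there are at most $3\gamma+2|R|\le3w$
branches. For a set $M$ of branches, $K_M$ denotes the graph obtained
from $K$ by deleting the edges and inner vertices of the members of
$M$. We abbreviate $K_{\{e\}}$ to $K_e$.

Cutting $S$ along $K$ produces a triangulated closed disk $\Delta$.
Each branch appears twice on the boundary of $\Delta$, and these two
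paths are its \emph{sides}. The following lemma is where the length of
$K$ matters. Exchange arguments for shortest cut graphs go back to
Erickson and Har-Peled~\cite{EH04}.

\begin{lem}\label{lem:exch}
  Let $e$ be a branch.
  \begin{itemize}
  \item[(i)] If $x$ is an inner vertex of $e$ at distance at least $a$
    along $e$ from both ends of $e$, then $\dist_T(x,K_e)\ge a/2$.
  \item[(ii)] Let $P$ be a path of $\Delta$ between two boundary
    vertices. If each of the two boundary arcs between them contains a
    side of $e$, then $|P|\ge|e|/2$.
  \end{itemize}
\end{lem}

\begin{proof}
  For every walk $P$ of $T$ with both ends in $K$, there is a unique
  set $J(P)\subseteq E(K)$ such that $P+J(P)$ is a null-homologous
  element of the cycle space of $T$. We claim that $J(P)$ contains at
  most $2|P|$ edges of $e$.

  The map $J$ is additive under concatenation, and $J(P)=P$ if $P$ is
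  an edge of $K$. So we may assume that no edge or inner vertex of $P$
  is in $K$. The ends of $P$ cut $e$ into at most three segments. By
  parity, each segment is contained in $J(P)$ or has no edge in it, and
  at most two segments are contained in it. Let $\sigma$ be such a
  segment. It is part of a null-homologous element of the cycle space
  of $K\cup P$. Hence deleting the edges and inner vertices of $\sigma$
  from $K\cup P$ leaves a connected graph that contains $R$ and whose
  cycles generate $H_1(S)$. It follows that $|\sigma|\le|P|$, which
  proves the claim.

  If $P$ goes from $x$ to $K_e$, then by parity $J(P)$ contains one of
  the two parts into which $x$ cuts $e$. This gives (i). In (ii), the
  path $P$ is homotopic in $\Delta$ to a boundary arc, so $J(P)$
  consists of the edges of $K$ that appear exactly once on this arc.
  These include all edges of $e$.
\end{proof}

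\begin{lem}\label{lem:L}
  There is a set $L$ of branches, of total length at least $|E(K)|/3$,
  such that every component of $K_L$ contains a cycle or a vertex
  of~$R$.
\end{lem}

\begin{proof}
  Let each node outside $R$ share a weight of 1 equally among the (at
  least three) ends of branches at this node. Each branch receives at
  most $2/3$. Since the bipartite matching polytope is integral, the
  nodes outside $R$ can be matched to distinct incident branches, of
  total length at most $\frac23|E(K)|$. Let $L$ consist of the other
  branches. A component of $K_L$ that avoids $R$ has at least as many
  branches as nodes, so it contains a cycle.
\end{proof}

We fix such a set $L$. As no cycle of $K$ is null-homologous, \emph{no
component of $K_L$ lies in a disk of $S\setminus R$}. This allows us to
turn one essential walk into many disjoint cycles.

\begin{lem}\label{lem:level}
  Let $d$ be a positive multiple of $12$, and let $W$ be an essential
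  closed walk of $T$ with $\dist_T(W,K_L)\ge d$. Then $G$ has $d/12$
  disjoint essential cycles, all of whose vertices are within distance
  $d/4$ of $W$ in $T$.
\end{lem}

\begin{proof}
  The \emph{level} of a vertex is its distance to $W$. Fix
  $j\in\{1,4,7,\dots,d/4-2\}$. Color the vertices of level less than
  $j$ red, and the others blue. In each triangle that has both colors,
  join the midpoints of the two bichromatic edges. This yields disjoint
  simple closed curves that separate the red vertices from the blue
  ones. The triangles that they cross only have vertices of levels
  $j-1$ and $j$, and in particular avoid $R$.

  Suppose that each of these curves bounds a disk of $S\setminus R$.
  Neither $W$ nor a component of $K_L$ meets the curves or lies in one
  of the disks, so $W$ and $K_L$ avoid all the disks. In particular no
  two disks cover $S$, so any two are nested or disjoint, and the
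  complement of their union is connected. This is impossible, since $W$
  is red and $K_L$ is blue.

  Thus one of the curves is essential. Pushing it to its blue side
  gives an essential closed walk of $T$ whose vertices have level $j$.
  Each time this walk visits a vertex that is not in $G$, reroute it
  along the boundary of the corresponding face, which contains no point
  of $R$. The new walk is still essential, so $G$ has an essential
  cycle with all levels in $\{j-1,j,j+1\}$. Different values of $j$
  give disjoint cycles.
\end{proof}

The next lemma is the core of the proof. It finds many essential walks
that are far apart, and it controls their position well enough for
different scales to be combined later. Set $A=12^{11}$.

\begin{lem}\label{lem:scale}
  Let $d\ge1$ be an integer. Let $M$ and $F$ be disjoint subsets of
  $L$, all of whose members have length at least $Ad$, with
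  $|M|=m\ge1$ and $|F|\le m/9$. Then $T$ has $\Omega(m/\log(2m))$
  essential closed walks such that, in $T$,
  \begin{itemize}
  \item[(a)] any two of them are at distance at least $d$;
  \item[(b)] each of them is at distance at least $d$ from $K_M$;
  \item[(c)] each of their vertices is within distance $Ad$ of $K_F$.
  \end{itemize}
\end{lem}

\begin{proof}
  Let $D=M\cup F$. The $2|D|$ sides of the members of $D$ are called
  \emph{doors}, and the two sides of a branch are \emph{twins}.
  Deleting the edges and inner vertices of the doors from the boundary
  of $\Delta$ leaves $2|D|$ paths, possibly of length zero, called
  \emph{walls}. Their image in $S$ is $K_D$. We order the doors along
  the boundary, starting from a fixed wall.

  An \emph{$s$-barrier} is a path of $\Delta$ of length at most $s$
  with both ends in walls. It \emph{separates} two doors if they lie on
  different boundary arcs between its ends. Being separated by no
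  $s$-barrier is an equivalence relation on the doors, whose classes we
  call \emph{$s$-classes}. Two $s$-classes never \emph{alternate}:
  there are no doors $p<p'<q<q'$ with $p,q$ in one class and $p',q'$ in
  another. By Lemma~\ref{lem:exch}(ii), twins are in the same $s$-class
  whenever $2s<Ad$.

  As $j$ goes from 0 to 10, the partition into $(4d\cdot12^j)$-classes
  gets finer, and it always has at most $|D|$ classes. So we can choose
  $s=4d\cdot12^j$, with $0\le j\le9$, such that the number of
  $12s$-classes exceeds the number of $s$-classes by at most $|D|/10$.

  \smallskip
  \emph{An auxiliary multigraph.}
  A \emph{gap} is a pair of consecutive doors of an $s$-class. It is
  \emph{good} if its two doors are in the same $12s$-class. A sequence
  on $k$ symbols in which no two symbols alternate changes symbol at
  most $2(k-1)$ times. (Some symbol occupies an interval; delete it and
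  use induction.) Hence at most $|D|/5$ gaps are not good.

  Consider the multigraph whose vertices are the doors, with one edge
  for each gap and one \emph{twin edge} for each pair of twins. It has
  maximum degree at most 3. The gaps form a spanning path of each
  component, so its rank is $|D|$. Delete the gaps that are not good
  and the doors of the members of $F$, and call the result $H$.
  Deleting a vertex lowers the rank by at most 2, so $H$ has rank at
  least
  \[
    \tfrac45(m+|F|)-4|F|\ge\tfrac49m>\tfrac13m.
  \]
  Also, $H$ has at most $3m$ edges and rank at most $m$. As long as the
  rank is at least $m/6$, Lemma~\ref{lem:girth} gives a cycle of length
  at most $72\log(2m)$. Select it, and delete its doors and their
  twins. This lowers the rank by at most $288\log(2m)$. In this way we
  select $\Omega(m/\log(2m))$ cycles of $H$, no two of which use doors
  of the same branch. We will realize them as walks of $T$.

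  \smallskip
  \emph{A path for each good gap.}
  Let $pq$ be a good gap. Deleting the edges and inner vertices of $p$
  and $q$ from the boundary of $\Delta$ leaves two arcs. Let $I'$ be
  the one that contains the starting wall, and let $I$ be the other.
  Each door contained in $I$ is outside the $s$-class of $p$ and $q$.
  It is thus separated from both by an $s$-barrier, whose ends are
  necessarily in $I$. We claim that
  \begin{equation}\label{eq:far}
    \dist_\Delta(I,I')>3s.
  \end{equation}
  Take a path of length $\ell$ from $I$ to a vertex $z$ of $I'$. If it
  starts at an inner vertex of a door, then it meets an $s$-barrier
  with ends in $I$. So in all cases $z$ is within distance $\ell+s$ of
  a wall of $I$. If $z$ is an inner vertex of a door, then by
  Lemma~\ref{lem:exch}(i) it is within distance $2(\ell+s)$ of an end
  of this door. Hence some $3(\ell+s)$-barrier joins $I$ to $I'$. It
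  separates $p$ from $q$, so $3(\ell+s)>12s$, which
  proves~\eqref{eq:far}.

  Color red the vertices of $\Delta$ at distance less than $s$ from
  $I$, and color the others blue. Then $I$ is red and $I'$ is blue, so
  each of $p$ and $q$ has an odd number of bichromatic edges, and the
  rest of the boundary has none. Some strip of bichromatic triangles
  therefore leads from $p$ to $q$. Its blue vertices contain a path
  from $p$ to $q$, all of whose vertices are at distance exactly $s$
  from $I$. We call it the \emph{link} of the gap. By~\eqref{eq:far},
  the link is at distance at least $s$ from $I\cup I'$, and in
  particular from all walls. It is thus at distance at least $s/2$ from
  every $s$-barrier.

  We need two more properties of links. First, the links of two good
  gaps with no common door are at distance at least $s$ in $\Delta$.
  Indeed, if the gaps come from the same $s$-class, then the arc $I$ of
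  one is contained in the arc $I'$ of the other, and~\eqref{eq:far}
  applies. Otherwise some $s$-barrier separates the doors of one gap
  from those of the other, and every path between the two links meets
  this barrier.

  Second, each vertex of a link is within distance $2s$ of a wall.
  Indeed, it is joined to $I$ by a path of length $s$. If this path
  ends at an inner vertex of a door, then it meets an $s$-barrier that
  separates this door from $p$, because the link does not.

  \smallskip
  \emph{The walks.}
  Let $C$ be a selected cycle of $H$. Twin edges are pairwise disjoint,
  so the links of two successive gaps of $C$ end on a common branch of
  $M$. Joining their ends through the inner vertices of this branch, we
  obtain a closed walk $W_C$ of $T$. The joining paths stay at distance
  at least $s$, along their branches, from the ends of these branches.
  Since $K_F$ contains $K_D$ and the members of $M$, and $2s\le Ad$,
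  property (c) holds.

  Let $P$ be a path of $T$ of length less than $s/4$ that starts on
  $W_C$ and meets $K$. Let $x$ be its first vertex in $K$. Either $x$
  is on a joining path, or the part of $P$ up to $x$ is the image of a
  path of $\Delta$ that starts on a link. In both cases $x$ lies on a
  branch $e$ used by $C$, at distance more than $3s/4$ along $e$ from
  both ends. By Lemma~\ref{lem:exch}(i), the path $P$ avoids $K_e$.
  Since $s/4\ge d$, this proves (b). It also shows that a path of
  length less than $s/4$ between two of our walks cannot meet $K$, as
  the two cycles would then use a common branch. Such a path would thus
  join two links in $\Delta$, which we have excluded. This proves (a).

  It remains to show that $W_C$ is essential. Choose an inner vertex on
  each branch of $M$; this marks one point on each door. Since classes
  do not alternate, the gaps of $C$ can be drawn as internally disjoint
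  chords of $\Delta$ between marked points. Where two chords meet at
  the same door, push them slightly into $\Delta$. In $S$ we obtain a
  simple closed curve $\Gamma$. It crosses once each branch whose twin
  edge is in $C$, and it is otherwise disjoint from $K$. All copies of
  points of $R$ lie on the boundary of $\Delta$, so removing them
  leaves $\Delta$ simply connected, and $\Gamma$ is homotopic to $W_C$
  in $S\setminus R$. The gaps form a forest, so $\Gamma$ crosses some
  branch $e$. If $\Gamma$ bounded a disk of $S\setminus R$, then this
  disk would contain an end of $e$. As $\Gamma$ avoids $K_L$, the disk
  would contain a whole component of $K_L$, a contradiction.
\end{proof}

\begin{lem}\label{lem:add}
  $\tau(G)=O(w+\nu(G)\log w)$.
\end{lem}

\begin{proof}
  For $i\ge1$, set $d_i=(2A)^i$, let $M_i$ be the set of branches
  $e\in L$ with $Ad_i\le|e|<Ad_{i+1}$, and set $m_i=|M_i|$. The other
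  members of $L$ have total length $O(w)$. So~\eqref{eq:tau} and
  Lemma~\ref{lem:L} give $\tau(G)=O(w+\sum_im_id_i)$.

  Scan the indices $i$ with $m_i>0$ in decreasing order. Keep the first
  one, and then keep $i$ whenever $m_i\ge10m_j$, where $j$ is the last
  index kept. The indices that are rejected while $j$ is the last index
  kept contribute at most $10m_j\sum_{i<j}d_i\le m_jd_j$ to
  $\sum_im_id_i$. The kept indices thus account for at least half of
  this sum.

  For a kept index $i$, let $F_i$ be the union of the sets $M_j$ over
  all kept indices $j>i$. Then $|F_i|\le m_i/9$. Apply
  Lemma~\ref{lem:scale} to $d_i$, $M_i$, and $F_i$. By (b),
  Lemma~\ref{lem:level} applies to each of the resulting walks. Since
  $m_i\le3w$, we get $\Omega(m_id_i/\log w)$ essential cycles of $G$,
  and they are disjoint by (a).

  Let $i<j$ be kept indices. By (c), the cycles found for $i$ stay
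  within distance $Ad_i+d_i/4<3d_j/4$ of $K_{F_i}$, which is a subgraph
  of $K_{M_j}$. By (b), the cycles found for $j$ are at distance at
  least $3d_j/4$ from $K_{M_j}$. So all our cycles are disjoint, and
  $\sum_im_id_i=O(\nu(G)\log w)$.
\end{proof}

We can now prove the Erd\H{o}s--P\'osa theorem announced in the
introduction.

\begin{thm}\label{th:ep}
  Let $G$ be a graph embedded in a surface of Euler genus $g\ge2$, with
  $\nu=\nu(G)\ge1$. Then $\tau(G)=O(\nu\log(2\min\{\nu,g\}))$.
\end{thm}

\begin{proof}
  By additivity we may assume that $G$ is connected. If $g\le\nu$, then
  Lemmas~\ref{lem:cap} and~\ref{lem:add} give
  $\tau(G)=O(g+\nu\log g)=O(\nu\log g)$.

  Otherwise, take $Y$ as in Lemma~\ref{lem:frame}. Let $G_1,\dots,G_k$
  be the components of $G-Y$ that have a noncontractible cycle, so that
  $k\le\sum_i\nu(G_i)\le\nu$. Let $w_i$ be the value of $\gamma+|R|$
  given by Lemma~\ref{lem:cap} for $G_i$. Then
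  $\sum_iw_i\le h(G-Y)+k=O(\nu\log(2\nu))$. By Lemma~\ref{lem:add},
  \[
    \tau(G)\le|Y|+\sum_{i=1}^kO\bigl(w_i+\nu(G_i)\log w_i\bigr)
    =O(\nu\log(2\nu)).\qedhere
  \]
\end{proof}

\section{Graphs of large facewidth}\label{sec:fw}

To apply Theorem~\ref{th:ep} we need a lower bound on $\tau(G)$. It
comes from a girth argument, like the one used for cut graphs
in~\cite{EH04}. We use the following form of the Moore
bound~\cite{AHL02}: an $n$-vertex graph with no cycle of length at most
$2k$ has at most $n^{1+1/k}$ edges.

\begin{thm}\label{th:fw}
  Let $G$ be a graph embedded with facewidth at least $r\ge3$ in a
  surface $\Sigma$ of Euler genus $g\ge2$. Then
  $\nu(G)=\Omega(r\,g^{1-2/r}/\log^2g)$. In particular,
  $\nu(G)=\Omega(rg/\log^2g)$ if $r\ge\log g$.
\end{thm}

\begin{proof}
  Let $X$ be a set of $\tau=\tau(G)$ vertices that meets all
  noncontractible cycles. All cycles of $G-X$ are null-homologous, so
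  by Poincar\'e--Lefschetz duality $H_1(\Sigma)$ is generated by
  finitely many closed curves that avoid $G-X$. Every edge crossed by
  such a curve has an end in $X$. Sliding the crossings to these ends,
  we may assume that the curves meet $G$ only in $X$. Those that avoid
  $X$ are contractible, and we discard them.

  Cutting the curves at $X$ gives the edges of a multigraph with vertex
  set $X$, whose cycle space maps onto $H_1(\Sigma)$. While the kernel
  of this map has a nonzero element, delete one of its edges. We end
  with a multigraph $Q$ of rank $g$, which has $\tau$ vertices and
  between $g$ and $\tau+g$ edges. Each cycle of $Q$ describes a
  noncontractible closed curve that meets $G$ once for each of its
  vertices. So all cycles of $Q$ have length at least $r$.

  Lemma~\ref{lem:girth} gives $r\le4(1+\tau/g)\log(2g)$. Hence
  $\tau\ge rg/(8\log(2g))$ when $r\ge8\log(2g)$. For smaller $r$ we use
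  the Moore bound with $k=\lfloor(r-1)/2\rfloor$, which gives
  $\tau\ge g^{k/(k+1)}\ge g^{1-2/r}$. In both cases,
  \begin{equation}\label{eq:low}
    \tau\ge\frac{r\,g^{1-2/r}}{8\log(2g)},
  \end{equation}
  and the first statement follows from Theorem~\ref{th:ep}. For the
  second one, note that $g^{-2/r}\ge1/4$ when $r\ge\log g$.
\end{proof}

Since $g^{1-2/r}\ge g^{1/3}$, Theorem~\ref{th:fw} gives more than $r$
cycles as soon as $g$ exceeds an absolute constant. For $r\le2$ there
is at most one cycle to find, so we obtain the following.

\begin{cor}\label{cor:schrijver}
  On all but finitely many surfaces, every embedded graph of facewidth
  $r$ has at least $\lfloor3r/4\rfloor$ disjoint noncontractible
  cycles.
\end{cor}

Each of the cycles given by Theorem~\ref{th:fw} has at least $r$
vertices. For $r\ge\log g$ we thus recover the inequality
$|V(G)|=\Omega(r^2g/\log^2g)$ of Hutchinson~\cite{Hut88}, which is the
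discrete form of Gromov's systolic inequality for surfaces
(see~\cite{CHM15}). Counting intersections with a second graph instead
gives a version for two graphs.

\begin{cor}
  Let $G$ and $G'$ be embedded in the same surface of Euler genus
  $g\ge2$, with facewidths $r\ge\max\{3,\log g\}$ and $r'$. Then the
  two drawings have $\Omega(rr'g/\log^2g)$ points in common.
\end{cor}

We now show that Theorem~\ref{th:fw} is tight. Buser and
Sarnak~\cite{BS94} proved that for some constant $c_0>0$, every
orientable surface of Euler genus $g\ge4$ has a hyperbolic metric in
which all noncontractible closed curves have length at least
$c_0\log g$. We turn this metric into a graph using a Delaunay
triangulation, as was done by Colin de Verdi\`ere, Hubard, and de
Mesmay~\cite{CHM15}.

\begin{thm}\label{th:tight}
  There is a constant $c>0$ such that for every $r\ge3$, every
  orientable surface of Euler genus $g\ge4$ has a triangulation $G$ of
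  facewidth at least $r$ with $\nu(G)=O(r\,g^{1-c/r}/\log^2g)$.
\end{thm}

\begin{proof}
  Take the metric above, let $\ell\ge c_0\log g$ be the length of a
  shortest noncontractible closed curve, and set
  $\varepsilon=\ell/(2r)$. Let $V$ be a maximal set of points with
  pairwise distances at least $\varepsilon$, and let $G$ be a Delaunay
  triangulation of $V$. Each triangle is inscribed in a circle of
  radius at most $\varepsilon$, so the edges have length at most
  $2\varepsilon$, and every noncontractible cycle of $G$ has at least
  $r$ vertices. In particular $G$ is simple, since its edges are
  geodesics. The facewidth of a triangulation is the length of a
  shortest noncontractible cycle, so it is at least $r$.

  The open disks of radius $\varepsilon/2$ around the points of $V$ are
  embedded and disjoint. Each has area $4\pi\sinh^2x$, where
  $x=\varepsilon/4\ge c_0\log g/(8r)$, and the surface has area
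  $2\pi(g-2)$. Using $\sinh x\ge xe^{x/2}/2$, we get
  $|V|\le2ge^{-x}/x^2$. The result follows, since $\nu(G)\le|V|/r$.
\end{proof}

When $r\ge\log g$, these triangulations satisfy
$\tau(G)=\Omega(\nu(G)\log g)$ by~\eqref{eq:low}. So the factor
$\log g$ in Theorem~\ref{th:ep} is needed even when $\nu(G)$ is
arbitrarily large compared to $g$. The factor $\log\nu$ is needed for
large $g$ because of the examples of Erd\H{o}s and P\'osa.

\section{Open questions}\label{sec:que}

Our constants are very large, so Corollary~\ref{cor:schrijver} says
nothing about surfaces of small genus. Does facewidth $r$ force
$\lfloor3r/4\rfloor$ disjoint noncontractible cycles on every
orientable surface other than the sphere? We do not know the best
constant for the double torus.

For $r$ much smaller than $\log g$, Theorems~\ref{th:fw}
and~\ref{th:tight} give the exponent of $g$ only in the form
$1-\Theta(1/r)$. The proof of Theorem~\ref{th:fw} suggests that its
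exact value is tied to the maximum number of edges in a graph of given
girth.

Finally, Lemma~\ref{lem:level} produces many cycles around a single
walk, and these may well be homotopic. How many disjoint
noncontractible cycles does facewidth $r$ force if they are required to
be pairwise non-homotopic?

\begin{thebibliography}{99}

\bibitem{AHL02} N.~Alon, S.~Hoory, and N.~Linial, The Moore bound for
  irregular graphs, \emph{Graphs Combin.} 18 (2002), 53--57.

\bibitem{BS02} B.~Bollob\'as and E.~Szemer\'edi, Girth of sparse
  graphs, \emph{J. Graph Theory} 39 (2002), 194--200.

\bibitem{BMR96} R.~Brunet, B.~Mohar, and R.~B.~Richter, Separating and
  nonseparating disjoint homotopic cycles in graph embeddings,
  \emph{J. Combin. Theory Ser. B} 66 (1996), 201--231.

\bibitem{BS94} P.~Buser and P.~Sarnak, On the period matrix of a
  Riemann surface of large genus, \emph{Invent. Math.} 117 (1994),
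  27--56.

\bibitem{CHM15} \'E.~Colin de Verdi\`ere, A.~Hubard, and A.~de Mesmay,
  Discrete systolic inequalities and decompositions of triangulated
  surfaces, \emph{Discrete Comput. Geom.} 53 (2015), 587--620.

\bibitem{Die} R.~Diestel, \emph{Graph Theory}, 5th edition, Springer,
  2017.

\bibitem{Eps66} D.~B.~A.~Epstein, Curves on 2-manifolds and isotopies,
  \emph{Acta Math.} 115 (1966), 83--107.

\bibitem{EP65} P.~Erd\H{o}s and L.~P\'osa, On independent circuits
  contained in a graph, \emph{Canad. J. Math.} 17 (1965), 347--352.

\bibitem{EH04} J.~Erickson and S.~Har-Peled, Optimally cutting a
  surface into a disk, \emph{Discrete Comput. Geom.} 31 (2004), 37--59.

\bibitem{Hut88} J.~P.~Hutchinson, On short noncontractible cycles in
  embedded graphs, \emph{SIAM J. Discrete Math.} 1 (1988), 185--192.

\bibitem{HJW19} T.~Huynh, F.~Joos, and P.~Wollan, A unified
  Erd\H{o}s--P\'osa theorem for constrained cycles,
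  \emph{Combinatorica} 39 (2019), 91--133.

\bibitem{MoTh} B.~Mohar and C.~Thomassen, \emph{Graphs on Surfaces},
  Johns Hopkins University Press, 2001.

\bibitem{S93} A.~Schrijver, Graphs on the torus and geometry of
  numbers, \emph{J. Combin. Theory Ser. B} 58 (1993), 147--158.

\bibitem{Sim67} M.~Simonovits, A new proof and generalizations of a
  theorem of Erd\H{o}s and P\'osa on graphs without $k+1$ independent
  circuits, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 191--206.

\bibitem{Tho93} C.~Thomassen, Five-coloring maps on surfaces,
  \emph{J. Combin. Theory Ser. B} 59 (1993), 89--105.

\end{thebibliography}

\end{document}
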